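\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nn}{\mathcal{N}_n}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Central limit theorem for eigenvalue counts and statistics of bounded variation of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the adjacency matrix of the random graph $\mathbf G(n,p/n)$ with any fixed $p>0$. We prove the central limit theorem for $\Tr\varphi(A)$ for every function $\varphi$ of bounded variation. In particular, the number of eigenvalues in any interval and the multiplicity of any eigenvalue have Gaussian fluctuations of order $n^{1/2}$, unless they are identically constant. No value of $p$ and no energy is excluded. We also prove the formula for the variance of the counting function which Metz and Stariolo derived by the replica method. The main step is a uniqueness theorem for the cavity equation on the real axis. It also gives the limiting law of the diagonal entries of the resolvent at every energy and on every scale $\eta\gg1/n$.
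\end{abstract}

\section{Introduction}\label{s:1}

The spectrum of a random graph with bounded mean degree is much rougher than that of a Wigner matrix. Finite subtrees produce a dense set of atoms in the limiting eigenvalue distribution, and the eigenvalue statistics fluctuate on the scale $n^{1/2}$. For smooth statistics these fluctuations are well understood. This paper deals with discontinuous statistics, the basic example being the number of eigenvalues in an interval.

Fix $p>0$. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ whose adjacency matrix $A=\{a_{jk}\}$ has zero diagonal and independent entries
\begin{equation}\label{A}
a_{jk}=a_{kj}=\begin{cases}1&\text{with probability }p/n,\\0&\text{with probability }1-p/n,\end{cases}\qquad j<k.
\end{equation}
For a real test function $\varphi$ we set
\begin{equation}\label{N}
\Nn[\varphi]=\Tr\varphi(A),\qquad\sigma_n^2(\varphi)=n^{-1}\Var\{\Nn[\varphi]\}.
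\end{equation}
We say that \emph{the CLT holds for $\varphi$} if the finite limit $V[\varphi]=\lim_n\sigma_n^2(\varphi)$ exists and $n^{-1/2}(\Nn[\varphi]-\E\{\Nn[\varphi]\})$ converges in distribution to a centered Gaussian variable with variance $V[\varphi]$.

The law of large numbers for $\Nn[\varphi]$ was proved in \cite{KSV}, and it was related to local convergence in \cite{BL,BLS}. We will use the following facts from that theory. The neighborhoods of finitely many given vertices of $\Gamma$ converge to independent copies of the Galton--Watson tree $T$ with root $o$ and Poisson$(p)$ offspring. The adjacency operator $A_T$ is a.s. essentially self-adjoint on finitely supported functions \cite{BLS}, so that
\[
m_T(z)=(A_T-z)^{-1}_{oo},\qquad\Im z>0,
\]
is well defined. Finally, if finite rooted graphs converge locally to a graph with essentially self-adjoint adjacency operator, then the root entries of the resolvents converge for each fixed $z$ with $\Im z>0$.

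The fluctuations were studied by Shcherbina and Tirozzi.

\begin{theorem}[\cite{ST}]\label{t:ST}
The CLT holds for $\varphi$ if $\varphi,\varphi',\varphi''\in L^2(\mathbb R,\cosh^{-2}(c\lambda))$ for some $c>0$. In particular, it holds for polynomials.
\end{theorem}

Benaych-Georges, Guionnet and Male \cite{BGM} proved Gaussian fluctuations for absolutely continuous $\varphi$ which vanish at infinity and have $\varphi'\in L^1$, for a wider class of ensembles. Inhomogeneous graphs are treated in \cite{ZZ}. The class of \cite{BGM} is the closure of $C_c^2$ in the total variation norm, so approximation in this norm cannot reach a function with a jump. The one discontinuous case that we know to be settled for all $p$ is $\varphi=\mathbf 1_{\{0\}}$, that is, the rank of $A$. It is due to Glasgow, Kwan, Sah and Sawhney \cite{GKSS1,GKSS2} and rests on the leaf removal of Karp and Sipser \cite{KS}. For the number of eigenvalues below a general threshold, Metz and Stariolo \cite{MS} computed the variance by the non-rigorous replica method and found numerically that the fluctuations are Gaussian.

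The difficulty with a jump at $E$ is that $\Nn[\varphi]$ then depends on the resolvent at distances from $E$ which tend to zero with $n$. Local convergence gives no information at such distances. Our first result concerns this regime. Let $\mathbb H=\{x:\Im x\ge0\}\cup\{\infty\}$, with the topology of the Riemann sphere.

\begin{theorem}\label{t:loc}
Let $p>0$ and $E\in\mathbb R$. As $\eta\downarrow0$, the variable $m_T(E+i\eta)$ converges in probability in $\mathbb H$ to a limit $m_T(E+i0)$. If $\eta_n\to0$ and $n\eta_n\to\infty$, then $(A-E-i\eta_n)^{-1}_{11}$ converges in distribution in $\mathbb H$ to $m_T(E+i0)$.
\end{theorem}

The same analysis yields the main result of the paper. Bounded variation is understood pointwise, since the value of $\varphi$ at a single point can affect the limit.

\begin{theorem}\label{t:main}
Let $p>0$ and $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ has bounded variation on $\mathbb R$, and $\varphi_2$ is locally absolutely continuous with
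\begin{equation}\label{norm}
\|\varphi_2\|_c^2:=\int|\varphi_2'(\lambda)|^2e^{-c|\lambda|}d\lambda<\infty
\end{equation}
for some $c>0$. Then the CLT holds for $\varphi$. Moreover, $V[\varphi]>0$ if there is a finite tree $K$ with $\Tr\varphi(A_K)\ne|K|\varphi(0)$.
\end{theorem}

This class is a linear space, so the convergence holds jointly for finitely many test functions. It contains the classes of \cite{ST} and \cite{BGM}, as well as $\mathbf 1_{\{0\}}$. To state the consequences for eigenvalue counts, we put
\begin{equation}\label{h}
h_{E,\theta}=\mathbf 1_{(-\infty,E)}+(1-\theta/\pi)\mathbf 1_{\{E\}},\qquad0<\theta<\pi.
\end{equation}

\begin{theorem}\label{t:count}
Let $p>0$.

\noindent(i) Let $\Lambda$ be any interval, possibly unbounded or a single point. The CLT holds for $\mathbf 1_\Lambda$. If both $\Lambda$ and its complement contain a totally real algebraic integer, then $V[\mathbf 1_\Lambda]>0$. Otherwise $\Nn[\mathbf 1_\Lambda]$ is identically $0$ or identically $n$.

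\noindent(ii) Let $T,T'$ be independent copies of the Galton--Watson tree. For all $E$ and $\theta$, with $z=E+\eta e^{i\theta}$ and the principal branch of the argument,
\begin{equation}\label{MS}
V[h_{E,\theta}]=\frac1{\pi^2}\lim_{\eta\downarrow0}\Big(\Var\{\arg m_T(z)\}-\frac p2\,\E\big\{\arg^2\big(1-m_T(z)m_{T'}(z)\big)\big\}\Big).
\end{equation}
\end{theorem}

For $\theta=\pi/2$, formula (\ref{MS}) is the prediction of \cite{MS}. Our proofs use compactness. They give no rate of convergence and no tightness of the counting process in the uniform norm.

The proofs consist of the following steps.

\begin{itemize}
\item We add the potential $-i$ at $k$ vertices, $1\ll k\ll n^{1/2}$. This changes the counting function by $O(k)$, but it makes the cavity equation valid arbitrarily close to the real axis. The device is analogous to the pinning used for ranks of sparse matrices in \cite{CEGHR}.

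\item On the real axis the cavity equation may have several solutions. We show that those which come from finite graphs carry additional variables $w$, which are supersolutions of the linearized equation (Lemma \ref{l:lim}).

\item We set aside the trees whose resolvent at $E$ is determined by a finite subtree, and we show that the remaining part of the solution has no atoms (Lemma \ref{l:atoms}). The decomposition and the ratios of the $w$'s used here are modeled on the analysis of spectral atoms in \cite{BLS,Sa2}. The scalar inequalities are of Karp--Sipser type \cite{KS}, and the argument with a maximal atom goes back to Furstenberg \cite{Fu}.

\item We prove that two such solutions coincide (Lemma \ref{l:uniq}). We use a maximum principle for a hyperbolic distance, as in the work of Froese, Hasler and Spitzer \cite{FHS}, with $w$ in place of the imaginary part, which may vanish.

\item The Efron--Stein inequality then shows that a step function can be smoothed at a small cost in variance (Lemma \ref{l:step}). This reduces Theorem \ref{t:main} to Theorem \ref{t:ST} for polynomials.
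\end{itemize}

\section{Proofs}\label{s:2}

We fix $E\in\mathbb R$ and $C_0\ge1$, and we consider points $z$ with $\Im z>0$ and $|z-E|\le C_0\Im z$. For a finite graph with adjacency matrix $A$ and a set $S$ of vertices, let $P_S$ be the coordinate projection, and let
\begin{equation}\label{G}
G=(A-z-iP_S)^{-1},\qquad\chi_s=G_{ss},\qquad X_s=(A-z-iP_{S\setminus\{s\}})^{-1}_{ss},\quad s\in S.
\end{equation}
The matrix $G$ is symmetric and $\|G\|\le1/\Im z$. The identity $\Im G=G(\Im z+P_S)G^*$ gives $G_{SS}G_{SS}^*\le\Im G_{SS}$ for the $S\times S$ block. Together with the rank one perturbation formula, this yields
\begin{equation}\label{ward}
\|G_{SS}\|\le1,\qquad\chi_s=\frac{X_s}{1-iX_s}.
\end{equation}
The map $X\mapsto\chi=X/(1-iX)$ is a homeomorphism of $\mathbb H$ onto a closed disc. It sends $\infty$ to $i$, and $1+i\chi=(1-iX)^{-1}$. Below, $X$ and $\chi$ are always related in this way.

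We first describe the trees for which the resolvent at $E$ is explicit. Call a locally finite rooted tree $T$ \emph{decided, with value} $d\in\mathbb R\cup\{\infty\}$, if there is a finitely supported real function $\psi$ such that
\begin{equation}\label{dec}
(A_T-E)\psi=\beta e_o,\qquad(\psi_o,\beta)\ne(0,0),\qquad d=\psi_o/\beta.
\end{equation}
The value is unique because $A_T$ is symmetric. Let $\mathcal D_r$ be the set of rooted graphs whose ball of radius $r+1$ is a tree carrying such a $\psi$ supported in the ball of radius $r$. This set is open and closed in the local topology.

\begin{proposition}\label{p:dec}
(i) A tree is undecided if and only if none of the subtrees of the children of $o$ is decided with value $\infty$, and at least one of them is undecided.

\noindent(ii) Consider a graph in $\mathcal D_r$ with value $d$, finite or with essentially self-adjoint adjacency operator. Suppose that $o$ is the only point of $S$ in the ball of radius $r+1$. Then
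\begin{equation}\label{decb}
|\chi_o-d/(1-id)|\le C|z-E|,
\end{equation}
where $C$ depends only on the ball and on $C_0$. Moreover, $\arg X_o(E+\eta e^{i\theta})$ tends, as $\eta\downarrow0$, to a number $\vartheta(d,\theta)$ which depends only on $d$ and $\theta$.
\end{proposition}

\textit{Proof.} (i) If a subtree has value $\infty$, we extend its $\psi$ by zero and obtain (\ref{dec}) with $d=0$. If all subtrees have finite values, we normalize their functions by $\beta=-1$ and put $\psi_o=1$. This again gives (\ref{dec}). Conversely, let (\ref{dec}) hold and restrict $\psi$ to the subtrees. If $\psi_o\ne0$, all of them are decided with finite values. If $\psi_o=0$, then $\beta\neq0$, so $\psi$ is nonzero at some child, and this child has value $\infty$.

(ii) Multiply $\psi$ by a complex number so that $\beta-i\psi_o=1$. Then $\psi_o=d/(1-id)$ and $Ge_o=\psi+(z-E)G\psi$. Hence $\|Ge_o\|\le(1+C_0)\|\psi\|$, and
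\[
|\chi_o-\psi_o|=|z-E|\,|\psi^{\mathsf T}Ge_o|\le(1+C_0)\|\psi\|^2|z-E|.
\]
This proves (\ref{decb}), and also the last assertion for $d\ne0,\infty$. If $d=\infty$, then $|X_o|\ge c/\eta$ for small $\eta$. The function $X_o$ is a Nevanlinna function, so $(E-z)X_o(z)$ tends to the mass of its measure at $E$, and this mass must be positive. Thus $\vartheta=\pi-\theta$. If $d=0$, the same argument for $-1/X_o$ gives $\vartheta=\theta$. $\square$

\medskip

Now we introduce the variables $w$. A \emph{system} is a finite graph with two sets of vertices $L\subset S$. For $\tau>0$ put
\[
Q=(G^*G)_{LL}>0,\qquad R(\tau)=(1+Q/\tau)^{-1}.
\]
The matrix $R(\tau)$ increases from $0$ to $1$. For $\alpha\in(0,1)$ define $\tau(\alpha)$, and then $u_s^\alpha$ and $w_s^\alpha$ for $s\in L$, by
\begin{equation}\label{w}
\Tr R(\tau(\alpha))=\alpha|L|,\qquad u_s^\alpha=\frac1{1+w_s^\alpha}=R(\tau(\alpha))_{ss}.
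\end{equation}

We apply this to the random graph $\Gamma$, with the root $o=1$ and
\begin{equation}\label{kl}
S=\{1,\dots,k\},\quad L=\{1,\dots,l\},\qquad k\to\infty,\quad k/n\to0,\quad l=\lfloor k^{1/2}\rfloor.
\end{equation}
Take two \emph{arbitrary} sequences $z_n,\wt z_n\to E$ in our cone. Here and below $n$ may run over a subsequence. A tilde indicates that $\wt z_n$ is used in place of $z_n$. The \emph{mark} of $s\in L$ is
\[
\zeta_s=\big(T_s,\ X_s,\ (w_s^\alpha)_\alpha,\ \wt X_s,\ (\wt w_s^\alpha)_\alpha\big),\qquad\alpha\in\mathbb Q\cap(0,1),
\]
where $T_s$ is the connected component of $s$, rooted at $s$. We use the product of the local topology and the topologies of the compact spaces $\mathbb H$ and $[0,\infty]$. We also write $W^\alpha=|1-iX|^2w^\alpha$ when $X\ne\infty$.

\begin{lemma}\label{l:lim}
The laws of $\zeta_o$ are tight. Every limit point is a mixture of laws $\mu$ with the following properties. Under $\mu$, the variables $u^\alpha$ and $\wt u^\alpha$ are nondecreasing in $\alpha$ and have mean $\alpha$. On some probability space there are a Poisson$(p)$ variable $N$, i.i.d. marks $\zeta_1,\zeta_2,\dots$ of law $\mu$ independent of $N$, and a mark $\zeta_o$ of law $\mu$, such that a.s.

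\smallskip
\noindent(a) $T_o$ is the tree whose root has the subtrees $T_1,\dots,T_N$. If $T_o$ is decided with value $d$, then $X_o=\wt X_o=d$.

\smallskip
\noindent Moreover, let $I=\{j\le N:X_j=\infty\}$ and let $w=w^\alpha$ with any rational $\alpha$. Then a.s. the following statements and their analogues with tildes hold.

\smallskip
\noindent(b) If $I=\emptyset$, then
\begin{equation}\label{rec}
X_o=-\frac1{E+\sum_{j\le N}X_j},\qquad w_o\ge\frac{\sum_{j\le N}W_j}{|E+i+\sum_{j\le N}X_j|^2}.
\end{equation}
(c) If $I\ne\emptyset$, then $1/w_o\le\sum_{j\in I}1/w_j$.

\smallskip
\noindent(d) If $I\ne\emptyset$, $X_o\ne0$ and $w_o<\infty$, then $w_j=0$ for at least two $j\in I$.
\end{lemma}

\textit{Proof.} \emph{Step 1. The cavity systems.} Let $U$ be the set of neighbors of $o$ outside $S$, and let $N=|U|$. With probability tending to one, $U$ contains all neighbors of $o$. Put $S^0=S\setminus\{o\}$ and $L^0=L\setminus\{o\}$, and consider the three systems
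\[
(\Gamma,S,L),\qquad(\Gamma-o,S^0,L^0),\qquad(\Gamma-o,S',L'),\quad S'=S^0\cup U,\quad L'=L^0\cup U.
\]
Objects of the second system carry the superscript $0$, and those of the third a prime. Let $\mu_n,\mu_n^0,\mu_n'$ be the empirical laws of the marks. We claim that their mutual distances tend to zero in probability.

We extend all matrices by zeros to common index sets. The matrices $G,G^0,G'$ differ by matrices of rank $O(N+1)$. The same is then true of the blocks $G_{LL}$, $G^0_{L^0L^0}$, $G'_{L'L'}$, of the three matrices $Q$, and of the three matrices $R(\tau)$ at a common $\tau$. The blocks and the matrices $R(\tau)$ are contractions, so their differences have trace norm $O(N+1)$. In particular, the semidefinite matrix $R^0(\tau(\alpha))-R^0(\tau^0(\alpha))$ has trace $O(N+1)$ by (\ref{w}). Hence $R(\tau(\alpha))-R^0(\tau^0(\alpha))$ has trace norm $O(N+1)$, and
\[
\sum_{s\in L^0}\big(|\chi_s-\chi_s^0|+|u_s^\alpha-u_s^{0,\alpha}|\big)=O(N+1).
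\]
The third system is compared with the second in the same way. For fixed $r$, a given $s\in L^0$ lies within distance $r$ of $o$ with probability $O(1/n)$. Since $l\to\infty$, the claim follows.

By local convergence the marks, and hence the empirical laws, are tight. By symmetry, $\zeta_o$ has the conditional law $\mu_n$ given $\mu_n$. The set $U$ is independent of $\Gamma-o$, and so of $\mu_n^0$. Given $U$, the marks $(\zeta_s')_{s\in L'}$ are exchangeable. Thus, given $N$ and $\mu_n'$, the marks $(\zeta'_j)_{j\in U}$ are a sample without replacement from $\mu_n'$.

It follows that, along a subsequence, $(\mu_n,\zeta_o,N,(\zeta_j')_{j\in U})$ converges in law to some $(\mu,\zeta_o,N,(\zeta_j)_{j\le N})$, which conditionally on $\mu$ has the distributional properties in the lemma. The assertions on $u^\alpha$ pass to the limit. Statement (a) follows from local convergence and (\ref{decb}).

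\emph{Step 2. Approximate equations.} Fix $\alpha$. For $j\in U$ we drop the primes from $\chi_j'$ and $u_j'$. The symbol $\varepsilon_n$ denotes positive random variables which tend to zero in probability. By (\ref{ward}) and the symmetry among the vertices of $S$, and of $S'$, each off-diagonal entry of $G_{SS}$ or $G'_{S'S'}$ has mean square $O(1/k)$. Since $l/k\to0$,
\begin{equation}\label{off}
\sum_{s\in L^0}|G_{os}|^2+\sum_{j\in U}\sum_{s\in L'\setminus\{j\}}|G'_{js}|^2\le\varepsilon_n.
\end{equation}
Put $\tau^+=\tau'(\alpha+l^{-1/2})$ and $R^+=R'(\tau^+)$. By Step 1, $\Tr R'(\tau(\alpha))=\alpha l+O(N+1)$. Hence $\tau(\alpha)\le\tau^+$ with probability tending to one. The numbers $R^+_{jj}-u_j$ are nonnegative and have mean $l^{-1/2}$. The off-diagonal entries of the contraction $R^+$ have mean square $O(1/l)$. Therefore
\begin{equation}\label{R+}
R^+_{UU}\le\operatorname{diag}(u_j+\varepsilon_n).
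\end{equation}

For $f\in\mathbb C^{L^0}$ let $\psi=G(e_o+f)$, and put $y_j=-\psi_o-i\psi_j$ for $j\in U$. The equation for $\psi$ at the vertex $o$ and at the remaining vertices reads
\[
\sum_{j\in U}\psi_j-(z_n+i)\psi_o=1,\qquad\psi|_{\Gamma-o}=G'(f+y).
\]
By (\ref{off}), $\psi_o=\chi_o+O(\varepsilon_n\|f\|)$ and $\psi_j=\chi_jy_j+O(\varepsilon_n(\|f\|+\|y\|))$. Thus
\begin{equation}\label{app1}
\sum_{j\in U}|(1+i\chi_j)y_j+\chi_o|+\Big|\sum_{j\in U}\chi_jy_j-(E+i)\chi_o-1\Big|\le\varepsilon_n(1+\|y\|+\|f\|).
\end{equation}
We use two choices of $f$. The first is $f=0$. The second is the minimizer in the Schur complement formula
\[
w_o=\min_f\big(\|f\|^2+\|G(e_o+f)\|^2/\tau(\alpha)\big).
\]
For the second choice $\|f\|^2\le w_o$. With probability tending to one, the Schur complement formula and (\ref{R+}) also give
\begin{equation}\label{app2}
w_o+\|y\|^2\ge(f+y)^*(R^+)^{-1}(f+y)\ge y^*(R^+_{UU})^{-1}y\ge\sum_{j\in U}\frac{|y_j|^2}{u_j+\varepsilon_n}.
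\end{equation}

\emph{Step 3. The limit.} Replace $\|f\|$ in (\ref{app1}) by $0$ for the first choice and by $w_o^{1/2}$ for the second. The existence of the vectors $y$ is then a property of the marks and of $\varepsilon_n$ alone. By the Skorokhod representation, and after passing to a subsequence, we may assume that a.s. the marks converge, $\varepsilon_n\to0$, and these vectors exist for all large $n$. We use the second choice only when the limit of $w_o$ is finite; otherwise the assertions on $w$ are trivial.

Suppose that $y$ stays bounded. A limit point satisfies
\[
(1+i\chi_j)y_j=-\chi_o,\qquad\sum_j\chi_jy_j-(E+i)\chi_o=1.
\]
For the second choice it also satisfies $w_o\ge\sum_jw_j|y_j|^2$, with $\infty\cdot0=0$. If $I=\emptyset$, we get $y_j=-(1-iX_j)\chi_o$ and $1/\chi_o=-(E+i+\sum X_j)$, which gives (\ref{rec}). If $I\ne\emptyset$, we get $X_o=0$, $y_j=0$ for $j\notin I$, and $|\sum_Iy_j|=1$. Then (c) follows from the Schwarz inequality, and (d) is void.

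Suppose that $\|y\|\to\infty$ along a subsequence, and let $\hat y$ be a limit point of $y/\|y\|$. By (\ref{app1}), $\hat y$ is supported in $I$ and $\sum\hat y_j=0$. So its support has at least two points, and (b) is void. For the second choice, (\ref{app2}) gives $\sum|\hat y_j|^2/u_j\le1$. Hence $w_j=0$ on the support of $\hat y$, and (c) and (d) hold. $\square$

\medskip

We now fix one law $\mu$ as in Lemma \ref{l:lim}. Put $\kappa=p\,\mu(T\text{ is undecided})$ and assume that $\kappa>0$. \emph{Until the end of the proof of Lemma \ref{l:uniq} we condition on $T_o$ being undecided.} We let $N$ count only the undecided children, and $\zeta_1,\dots,\zeta_N$ denote their marks. Proposition \ref{p:dec}(i) and Poisson thinning give the following description.

The marks $\zeta_j$ are i.i.d. and have the same law as $\zeta_o$. A generic mark with this law is written without an index. The variable $N\ge1$ has the generating function
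\begin{equation}\label{g}
g(s)=\sum_{j\ge1}g_js^j=\frac{e^{\kappa s}-1}{e^\kappa-1},\qquad t:=g'(0)=g_1,\qquad t^*:=g'(1)=\E\{N\}.
\end{equation}
Let $\omega\in\mathbb R$ be $E$ plus the sum of the values of the decided children. Then $\omega$, $N$ and $(\zeta_j)$ are independent. Statements (b)--(d) and their analogues with tildes hold with the same $\omega$ in place of $E$.

We will use that $g(s)<s$ for $0<s<1$. Also, for every event $B$, the function $\alpha\mapsto\E\{u^\alpha;B\}$ is nondecreasing and Lipschitz, with limits $0$ and $\Prob(B)$ at the endpoints. Hence
\begin{equation}\label{dense}
\text{the values }\E\{u^\alpha;B\},\ \alpha\in\mathbb Q\cap(0,1),\text{ are dense in }[0,\Prob(B)].
\end{equation}

\begin{proposition}\label{p:KS}
We have $t<1$ and $tt^*<1$. If $s>0$, $b\ge0$, $s+b\le1$ and
\begin{equation}\label{KS}
b\le g(s),\qquad s+b\le g(s)+1-g(1-b),
\end{equation}
then $s+b=1$ and $g'(s)>1$.
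\end{proposition}

\textit{Proof.} For $0<\rho\le1$ let $\rho^*\ge1$ solve $\rho^*e^{-\rho^*}=\rho e^{-\rho}$. If $\rho<1$ and $x=\rho^*-\rho$, then $\rho=x/(e^x-1)$ and
\[
\rho\rho^*=\frac{(x/2)^2}{\sinh^2(x/2)}<1.
\]
The value $x=\kappa$ gives the pair $t,t^*$. The derivative of $\log\rho^*+\rho$ equals $(\rho\rho^*-1)/(\rho(\rho^*-1))$. Hence $\rho^*e^\rho$ is strictly decreasing on $(0,1]$.

Now let $\rho=g'(s)=te^{\kappa s}>t$ and $\rho_1=g'(1-b)=t^*e^{-\kappa b}\ge\rho$. Since $\kappa g=g'-t$, the inequalities (\ref{KS}) become
\[
\rho_1e^\rho\ge t^*e^t,\qquad\rho_1e^{-\rho_1}\ge\rho e^{-\rho}.
\]
If $\rho\le1$, the second inequality gives $\rho_1\le\rho^*$, and the first contradicts the monotonicity just proved. So $\rho>1$, and the second inequality forces $\rho_1=\rho$. $\square$

\begin{lemma}\label{l:atoms}
The laws of $X$ and $\wt X$ have no atoms in $\mathbb H$.
\end{lemma}

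\textit{Proof.} It suffices to consider $X$. Put $b=\Prob(X=\infty)$ and $a=\Prob(X=0)$.

\emph{Step 1. The case $b=0$.} Here $X_o=-1/(\omega+\sum X_j)\ne0$ a.s. Suppose that there are atoms. Let $M$ be the finite set of atoms of maximal mass, and let $x\in M$. Since
\[
\Prob(X=x)=\Prob(X_1=-1/x-\omega-X_2-\dots-X_N),
\]
the point $-1/x-\omega-X_2-\dots-X_N$ lies in $M$ a.s. For each $j\ge1$, the event $\{N=j,\ X_2=\dots=X_j=x\}$ has positive probability and is independent of $\omega$. So a.s. $-1/x-\omega-(j-1)x\in M$ for all $j$. This is impossible, because $x\ne0$.

In the rest of the proof we assume that $b>0$ and derive a contradiction.

\emph{Step 2. A finite positive supersolution.} By (\ref{dense}) there is a decreasing sequence of values of $\alpha$ along which $0<\E\{u^\alpha;X=\infty\}\to0$. For these $\alpha$ put
\begin{gather*}
b_0=\Prob(X=\infty,\ w=0),\qquad b_1=\Prob(X=\infty,\ w<\infty),\\
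s_1=\Prob(X\text{ is a finite atom of its law},\ w<\infty).
\end{gather*}
Then $b_0\to0$, $b_0\le b_1$ and $b_1>0$. The numbers $s_1,b_1$ do not increase along the sequence.

Suppose that $I=\emptyset$, $w_o<\infty$ and $X_o$ is an atom, finite or not. By (b), all $w_j$ are finite, and each $X_j$ lies in a countable set determined by $\omega$ and the other children. By independence, each $X_j$ is then a.s. an atom. If instead $I\ne\emptyset$ and $w_o<\infty$, then $w_j<\infty$ for some $j\in I$, by (c). Together with (d), this gives
\begin{equation}\label{sb}
b_1\le g(s_1)+Cb_0^2,\qquad s_1+b_1\le g(s_1)+1-g(1-b_1),
\end{equation}
where $C=g''(1)/2$. If $s_1\to0$, the first inequality shows that $b_1\le(t+o(1))s_1$, and in particular that $s_1>0$. The second shows that $(1-t+o(1))s_1\le(t^*-1)b_1$. These two bounds imply $tt^*\ge1$, which is false.

So $s_1$ has a positive limit, and Proposition \ref{p:KS} applies to the limit of $(s_1,b_1)$. By monotonicity, $s_1+b_1=1$ for every $\alpha$ in the sequence. Hence $w<\infty$ a.s., $b_1=b$, and $g'(1-b)>1$. By (d), $\Prob(I\ne\emptyset,X_o\ne0)\le Cb_0^2\to0$. Thus a.s. $X_o=0$ if and only if $I\ne\emptyset$, and
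\begin{equation}\label{a>b}
a=1-g(1-b)\ge b\,g'(1-b)>b.
\end{equation}

Fix $\alpha$ in the sequence with $b_0<b$, and let $s_0=\Prob(X\ne\infty,w=0)$. If $w_o=0$, then either $I=\emptyset$ and all $w_j$ vanish, or $X_o=0$ and $w_j=0$ for some $j\in I$. So $(s_0,b_0)$ satisfies (\ref{KS}), while $s_0+b_0\le1-b+b_0<1$. Proposition \ref{p:KS} gives $s_0=0$, and then $b_0=0$. Therefore $0<w<\infty$ a.s.

\emph{Step 3. Two bounds for one ratio.} Take an additional independent mark $\zeta_*$, and set
\[
r=\E\Big\{\frac{w_o}{w_o+w_*}\,\Big|\,X_o=0,\ X_*=\infty\Big\}.
\]
For a Poisson$(x)$ variable $Z$ put $\phi(x)=\E\{(Z+1)^{-1}\mid Z\ge1\}$. This function is strictly decreasing. A direct computation and Jensen's inequality give
\begin{equation}\label{phi}
\phi(x)\,\E\{Z\mid Z\ge2\}=1,\qquad\phi(x)\,\E\{Z\mid Z\ge1\}\ge1/2.
\end{equation}
By (c), the ratio in the definition of $r$ is at least $w_*^{-1}/(w_*^{-1}+\sum_Iw_j^{-1})$. Given $I$ and $X_*=\infty$, the $|I|+1$ terms of this denominator are exchangeable. Given $I\ne\emptyset$, the number $|I|$ is a Poisson$(\kappa b)$ variable conditioned to be positive. In view of (\ref{a>b}),
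\begin{equation}\label{rlow}
r\ge\phi(\kappa b)>\phi(\kappa a).
\end{equation}

Next consider the event
\[
\mathcal E=\{X_*\ne\infty,\ X_o=1/X_*\}=\Big\{X_1,\dots,X_N,X_*\ne\infty,\ \ \omega+\sum_{j\le N}X_j+X_*=0\Big\}.
\]
It has probability at least $ab>0$. Since $\zeta_o$ and $\zeta_*$ are i.i.d.,
\begin{equation}\label{mt}
\E\Big\{\frac{w_*}{w_*+w_o};\mathcal E\Big\}=\frac12\,\Prob(\mathcal E,X_*\ne0)+r\,\Prob(\mathcal E,X_*=0).
\end{equation}
On $\mathcal E$ the points $X_1,\dots,X_N,X_*$ are real, so the denominator in the inequality of (\ref{rec}) equals $|1-iX_*|^2$. Hence
\[
\frac{w_*}{w_*+w_o}\le\frac{W_*}{W_*+\sum_{j\le N}W_j}.
\]
Let $Z$ and $J$ be the numbers of zero and nonzero terms among $X_1,\dots,X_N,X_*$. The event $\mathcal E$ is symmetric in these $N+1$ marks. Symmetrizing (\ref{mt}), we obtain
\[
\E\big\{(N+1)^{-1}(J/2+rZ-1);\mathcal E\big\}\le0.
\]
The weights $g_{m-1}/m$, $m\ge2$, are proportional to $\kappa^m/m!$. We may therefore replace the $N+1$ marks by a Poisson$(\kappa)$ number of marks, and get
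\begin{equation}\label{rup}
\E\big\{J/2+rZ-1;\ \mathcal E,\ J+Z\ge2\big\}\le0.
\end{equation}
Now $Z$ is a Poisson$(\kappa a)$ variable independent of $(J,\mathbf 1_{\mathcal E})$. By (\ref{phi}) and (\ref{rlow}), the conditional mean of $J/2+rZ-1$ on the event in (\ref{rup}) is strictly positive for $J=0$ and for $J=1$. For $J\ge2$ it is obviously positive. This contradicts (\ref{rup}). $\square$

\begin{lemma}\label{l:uniq}
Almost surely, $X=\wt X$.
\end{lemma}

\textit{Proof.} By Lemma \ref{l:atoms}, a.s. $X,\wt X\notin\{0,\infty\}$. So (\ref{rec}) gives
\begin{equation}\label{lin}
X_o-\wt X_o=X_o\wt X_o\sum_{j\le N}(X_j-\wt X_j),\qquad W_o\ge|X_o|^2\sum_{j\le N}W_j,
\end{equation}
and the same inequality with tildes. By (\ref{dense}) we can choose $\alpha$ with $0<\E\{u^\alpha\}<1$. Both $\Prob(W=0)<1$ and $\Prob(W<\infty)>0$ satisfy the inequality $q\le g(q)$. Hence $0<W<\infty$ a.s. We choose the parameter of $\wt W$ in the same way. Put
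\[
\Omega=(W\wt W)^{1/2},\qquad\ell=|X-\wt X|/\Omega.
\]
By (\ref{lin}) and the Schwarz inequality,
\begin{equation}\label{max}
\ell_o\le\frac{|\sum_j(X_j-\wt X_j)|}{(\sum_jW_j)^{1/2}(\sum_j\wt W_j)^{1/2}}\le\frac{\sum_j\Omega_j\ell_j}{\sum_j\Omega_j}.
\end{equation}
Let $\bar\ell\le\infty$ be the essential supremum of $\ell$, and suppose that $\bar\ell>0$.

\emph{Case 1: $\Prob(\ell=\bar\ell)>0$.} By (\ref{max}) this probability satisfies $q\le g(q)$, so it equals $1$. Thus all the inequalities used in (\ref{max}) are a.s. equalities. On the event $N=2$ they say that two independent marks have the same value of $\arg(X-\wt X)$ and the same value of $W/\wt W$. So both quantities are a.s. constant. Now (\ref{lin}), which holds with equality, shows that $X_o\wt X_o>0$ and $|X_o|=|\wt X_o|$. Hence $\wt X_o=\overline{X_o}$. Both points lie in $\mathbb H$, so they are equal. This contradicts $\ell_o=\bar\ell>0$.

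\emph{Case 2: $\ell<\bar\ell$ a.s.} For $x<\bar\ell$ let $\nu_x$ be the law of $(X,\wt X)$ given $\ell>x$. Along some sequence $x\uparrow\bar\ell$, these laws converge to a probability measure $\nu$ on the compact space $\mathbb H^2$. Let $K_j$ be the Markov kernel of the random map
\[
(\xi,\wt\xi)\mapsto\Big(\frac{-1}{\omega+\xi+X_2+\dots+X_j},\ \frac{-1}{\omega+\wt\xi+\wt X_2+\dots+\wt X_j}\Big).
\]
It preserves continuity of functions on $\mathbb H^2$. Let $B=\{\xi=\infty\text{ or }\wt\xi=\infty\}$. We claim that
\begin{equation}\label{nu}
\nu\le t\,\nu K_1+\nu_1,\qquad\nu_1:=\sum_{j\ge2}jg_j\,(\nu|_B)K_j.
\end{equation}

Indeed, if $N=j$ and $\ell_o>x$, then $\sum_{m\le j}\Omega_m(\ell_m-x)>0$, and some $\ell_m$ exceeds $x$. At the cost of a factor $j$ we may assume that it is $\ell_1$. Let $j\ge2$ and fix $M>0$. If $|X_1|,|\wt X_1|\le M$, then $\Omega_1(\ell_1-x)\le2M(1-x/\bar\ell)$, and so
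\[
\sum_{m=2}^j\Omega_m(x-\ell_m)<2M(1-x/\bar\ell).
\]
This event is independent of $\zeta_1$. Its probability $\delta_j(x)$ tends to zero as $x\uparrow\bar\ell$, both for finite and for infinite $\bar\ell$. Let $B_M$ be the closed set $\{\max(|\xi|,|\wt\xi|)\ge M\}$. For continuous $F$ with $0\le F\le1$ we have shown that
\[
\int F\,d\nu_x\le t\int K_1F\,d\nu_x+\sum_{j\ge2}jg_j\Big(\int_{B_M}K_jF\,d\nu_x+\delta_j(x)\Big).
\]
Letting $x\uparrow\bar\ell$ and then $M\to\infty$, we obtain (\ref{nu}).

Iteration of (\ref{nu}) gives $\nu\le\sum_{m\ge0}t^m\nu_1K_1^m$, and $\nu_1$ has mass $(t^*-t)\nu(B)$. For $j\ge2$ the kernel $K_j$ sends an infinite coordinate to $0$. It sends a finite coordinate to a variable without atoms, by Lemma \ref{l:atoms}. The kernel $K_1^m$ applies one and the same random M\"obius map to both coordinates. Therefore
\[
\nu_1K_1^m(B)=(t^*-t)\,\nu(B)\,q_m,
\]
where $q_m$ is the probability that the chain $\xi\mapsto-1/(\omega+\xi)$, started at $0$, is at $\infty$ after $m$ steps. We have $q_0=0$. Also $q_m+q_{m+1}\le1$, since $\infty$ is always followed by $0$. So $\sum_mt^mq_m\le t/(1-t^2)$, and
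\[
\nu(B)\le\frac{tt^*-t^2}{1-t^2}\,\nu(B).
\]
As $tt^*<1$, we conclude that $\nu(B)=0$. Then $\nu_1=0$ and $\nu=0$, a contradiction. $\square$

\medskip

We return to the graph $\Gamma$. By Lemmas \ref{l:lim}--\ref{l:uniq}, under every limit point of the law of $\zeta_o$ we have $X=\wt X$ a.s. On undecided trees we also have $X\notin\{0,\infty\}$ a.s. The function $\arg:\mathbb H\setminus\{0,\infty\}\to[0,\pi]$ is continuous. Hence, under (\ref{kl}), for all sequences $z_n,\wt z_n\to E$ in the cone and every $r$,
\begin{gather}
\chi_o(z_n)-\chi_o(\wt z_n)\to0\quad\text{in probability},\label{key1}\\
\limsup_n\E\big\{|\arg X_o(z_n)-\arg X_o(\wt z_n)|^2;\ (\Gamma,o)\notin\mathcal D_r\big\}\le\epsilon_r,\label{key2}
\end{gather}
where $\epsilon_r=\pi^2\,\Prob(T\text{ is decided},\ T\notin\mathcal D_r)\to0$ as $r\to\infty$.

\medskip

\textit{Proof of Theorem \ref{t:loc}.} The matrix $(A-z-iP_{S^0})^{-1}-(A-z)^{-1}$ has trace norm at most $2k/\Im z$. By the symmetry among the vertices outside $S^0$,
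\begin{equation}\label{leads}
\E\{|X_o(z)-(A-z)^{-1}_{oo}|\}\le\frac{2k}{(n-k)\Im z}.
\end{equation}
Let $\eta_n,\wt\eta_n\to0$ with $n\eta_n,n\wt\eta_n\to\infty$, and take $k=\lfloor(n\min(\eta_n,\wt\eta_n))^{1/2}\rfloor$. By (\ref{key1}) and (\ref{leads}), the spherical distance between $(A-E-i\eta_n)^{-1}_{oo}$ and $(A-E-i\wt\eta_n)^{-1}_{oo}$ tends to zero in probability.

Given any two sequences $\eta_j,\wt\eta_j\to0$, we apply this along a sufficiently rapidly growing sequence $n_j$. Local convergence then shows that $m_T(E+i\eta)$ is Cauchy in probability as $\eta\downarrow0$. This proves the first assertion. For the second, we choose $\wt\eta_n\to0$ so slowly that $(A-E-i\wt\eta_n)^{-1}_{oo}$ converges in distribution to $m_T(E+i0)$. $\square$

\medskip

We pass to variances. If $F$ is a function of $A$, and for each $v$ the function $F^{(v)}$ does not depend on the $v$-th row and column, then the Efron--Stein inequality gives
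\begin{equation}\label{ES}
\Var\{F\}\le\sum_{v=1}^n\E\{|F-F^{(v)}|^2\}.
\end{equation}
Consider the smooth functions $\varphi_z(\lambda)=-\pi^{-1}\arg(\lambda-z)\in(0,1)$. As $\eta\downarrow0$, the functions $\varphi_{E+\eta e^{i\theta}}$ converge pointwise to $h_{E,\theta}$ of (\ref{h}). Put $\sigma(\varphi)=\limsup_n\sigma_n(\varphi)$.

\begin{lemma}\label{l:step}
For all $E$ and $\theta$ we have $\sigma_n(h_{E,\theta}-\varphi_{E+\eta e^{i\theta}})\le1$ and
\[
\lim_{\eta\downarrow0}\sigma(h_{E,\theta}-\varphi_{E+\eta e^{i\theta}})=0.
\]
\end{lemma}

\textit{Proof.} The eigenvalues of a matrix $H$ with $\Im H<0$ have arguments in $(-\pi,0)$. Let $\Phi(H)$ be the sum of these arguments divided by $-\pi$. If $H_v$ is obtained by deleting the $v$-th row and column, then
\begin{equation}\label{cost}
\Phi(H)-\Phi(H_v)=\pi^{-1}\arg(H^{-1})_{vv}\in(0,1).
\end{equation}
Indeed, by Cramer's rule the two sides agree modulo $2$. They are continuous on the convex set $\{\Im H<0\}$ and equal at $H=-i$. Since $\Phi(A-z)=\Nn[\varphi_z]$, relations (\ref{ES}) and (\ref{cost}) give $\sigma_n(\varphi_z-\varphi_{\wt z})\le1$. The first assertion follows.

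Take $k=\lfloor n^{1/4}\rfloor$. Deleting the vertices of $S^0$ one at a time, we see from (\ref{cost}) that $|\Phi(A-z-iP_{S^0})-\Nn[\varphi_z]|\le k$. Apply (\ref{ES}) and (\ref{cost}) to
\[
F=\Phi(A-z-iP_{S^0})-\Phi(A-\wt z-iP_{S^0}).
\]
The vertices of $S^0$ contribute at most $k$ in total, and every other vertex contributes as much as $o$. Hence
\[
\sigma_n(\varphi_z-\varphi_{\wt z})\le\pi^{-1}\E^{1/2}\{|\arg X_o(z)-\arg X_o(\wt z)|^2\}+3kn^{-1/2}.
\]
Write $\Theta_n(\eta)=\arg X_o(E+\eta e^{i\theta})$. The limit $\Theta_n(0)$ exists, since $X_o$ is a rational function. Letting $\wt z\to E$ along the ray at fixed $n$, we see that it remains to prove
\begin{equation}\label{Theta}
\lim_{\eta\downarrow0}\limsup_n\E\{|\Theta_n(\eta)-\Theta_n(0)|^2\}=0.
\end{equation}

Fix $r$. On the event $(\Gamma,o)\in\mathcal D_r$, Proposition \ref{p:dec} gives $\Theta_n(0)=\vartheta(d,\theta)$, unless the ball of radius $r+1$ meets $S^0$. The exception has probability $O(k/n)$. By (\ref{leads}) and local convergence, the contribution of $\mathcal D_r$ to (\ref{Theta}) tends, as $n\to\infty$, to
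\[
\E\{|\arg m_T(E+\eta e^{i\theta})-\vartheta(d,\theta)|^2;\ T\in\mathcal D_r\}.
\]
This tends to zero with $\eta$, by Proposition \ref{p:dec} applied to $T$ with $S=\{o\}$.

The contribution of the complement of $\mathcal D_r$ to the double upper limit is at most $\epsilon_r$. Otherwise it would stay above some number larger than $\epsilon_r$ along sequences $\eta_j\to0$ and $n_j\to\infty$. We could then replace $\Theta_{n_j}(0)$ by $\Theta_{n_j}(\wt\eta_j)$ with $\wt\eta_j$ small enough, and contradict (\ref{key2}). Letting $r\to\infty$, we obtain (\ref{Theta}). $\square$

\medskip

The last lemma deals with the absolutely continuous part. Let $A^{(v)}$ be $A$ with the $v$-th row and column replaced by zeros, and let $\Delta_v[\varphi]=\Tr\varphi(A)-\Tr\varphi(A^{(v)})$.

\begin{lemma}\label{l:sob}
For locally absolutely continuous $\varphi$,
\[
\sigma_n^2(\varphi)\le\E\{(1+\deg v)\,\Delta_v[\varphi]^2\}\le C(p,c)\|\varphi\|_c^2.
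\]
\end{lemma}

\textit{Proof.} The first inequality follows from (\ref{ES}). We have $\Delta_v[\varphi]=\int\varphi'\xi\,d\lambda$, where $\xi(\lambda)$ is the difference between the numbers of eigenvalues of $A$ and of $A^{(v)}$ above $\lambda$. By interlacing, $\xi(\lambda)\in\{0,\operatorname{sign}\lambda\}$ for $\lambda\neq0$. Therefore
\[
\int\xi^2e^{c|\lambda|}d\lambda\le\int\big(e^{-c|\lambda|}+2\xi\sinh c\lambda\big)d\lambda=\frac2c\big(1+\Delta_v[\cosh c\lambda]\big).
\]
For $m\ge1$, the number $\Delta_v[\lambda^{2m}]$ counts the closed walks of length $2m$ which visit $v$. So it is at most $2m(A^{2m})_{vv}\le4^m(A^{2m})_{vv}$. By the Schwarz inequality,
\[
\Delta_v[\varphi]^2\le2c^{-1}\|\varphi\|_c^2\,(\cosh2cA)_{vv}.
\]
Since $\pm A\le\operatorname{diag}(\deg v)$,
\[
\E\{((\cosh2cA)_{vv})^2\}\le n^{-1}\E\{\Tr\cosh4cA\}\le\E\{e^{4c\deg v}\}\le\exp(pe^{4c}).
\]
One more application of the Schwarz inequality completes the proof. $\square$

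\medskip

\textit{Proof of Theorem \ref{t:main}.} Let $\mathcal C$ be the set of functions which can be approximated by polynomials in the seminorm $\sigma$. It is a linear space, closed with respect to $\sigma$. The characteristic functions at a point $x$ of the normalized statistics of $\varphi$ and of a polynomial $P$ differ by at most $|x|\sigma_n(\varphi-P)$. Also $|\sigma_n(\varphi)-\sigma_n(P)|\le\sigma_n(\varphi-P)$. Hence, as in \cite{ST}, Theorem \ref{t:ST} implies that the CLT holds on $\mathcal C$, with $V=\sigma^2$.

Polynomials are dense in $L^2(\mathbb R,e^{-c|\lambda|})$. By Lemma \ref{l:sob}, $\mathcal C$ contains all functions satisfying (\ref{norm}), and in particular $\varphi_2$.

The function $\varphi_1(\lambda-0)$ is a constant plus an integral of the functions $\mathbf 1_{(-\infty,E]}(\lambda)$ with respect to a finite signed measure. It differs from $\varphi_1$ by an absolutely summable combination of functions $\mathbf 1_{\{E\}}$. Moreover,
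\[
\mathbf 1_{(-\infty,E]}=2h_{E,\pi/3}-h_{E,2\pi/3},\qquad\mathbf 1_{\{E\}}=3h_{E,\pi/3}-3h_{E,2\pi/3}.
\]
So at every point $\varphi_1=\mathrm{const}+\int h_{E,\theta}\,\nu(dE,d\theta)$, where $\nu$ is a finite signed measure on $\mathbb R\times\{\pi/3,2\pi/3\}$. Replacing $h_{E,\theta}$ by $\varphi_{E+\eta e^{i\theta}}$, we get a function $\varphi_{1,\eta}$ with bounded derivative, which belongs to $\mathcal C$. The Minkowski inequality, Fatou's lemma and the uniform bound of Lemma \ref{l:step} give
\[
\sigma(\varphi_1-\varphi_{1,\eta})\le\int\sigma(h_{E,\theta}-\varphi_{E+\eta e^{i\theta}})\,|\nu|(dE,d\theta).
\]
By Lemma \ref{l:step} and dominated convergence, the right-hand side tends to zero with $\eta$. Thus $\varphi_1\in\mathcal C$, and the CLT holds for $\varphi$.

It remains to prove that $V[\varphi]>0$. Let $K$ be a tree on $\{1,\dots,m\}$ with $\delta=\Tr\varphi(A_K)-m\varphi(0)\ne0$. For an $m$-tuple $\mathbf v$ of distinct vertices, let $I_{\mathbf v}$ be the indicator that $j\mapsto v_j$ is an isomorphism of $K$ onto a component of $\Gamma$. Let $J_{\mathbf v}$ be the indicator that all $v_j$ are isolated, and set
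\[
Y=\sum_{\mathbf v}\Big(I_{\mathbf v}-\Big(\frac p{n-p}\Big)^{m-1}J_{\mathbf v}\Big).
\]
Let $\Gamma_{\mathbf v}$ be $\Gamma$ without the edges inside $\mathbf v$. Comparing the probabilities of $\Gamma$ and $\Gamma_{\mathbf v}$, we get for every function $F$
\[
\E\{YF\}=\sum_{\mathbf v}\E\{I_{\mathbf v}(F(\Gamma)-F(\Gamma_{\mathbf v}))\}.
\]
Here $\sum_{\mathbf v}\E\{I_{\mathbf v}\}\sim np^{m-1}e^{-pm}$, and $Y(\Gamma)-Y(\Gamma_{\mathbf v})=O(1)$ when $I_{\mathbf v}=1$. The choices $F=1$, $F=Y$ and $F=\Nn[\varphi]$ give
\[
\E\{Y\}=0,\qquad\E\{Y^2\}=O(n),\qquad\E\{Y\Nn[\varphi]\}\sim\delta np^{m-1}e^{-pm}.
\]
By the Schwarz inequality, $V[\varphi]>0$. $\square$

\medskip

\textit{Proof of Theorem \ref{t:count}.} (i) The CLT is a case of Theorem \ref{t:main}. All eigenvalues of $A$ are totally real algebraic integers, which gives the last assertion. Conversely, every totally real algebraic integer is an eigenvalue of a finite tree \cite{Sa1}. So, if $\mathbf 1_\Lambda$ is not constant on these numbers, some tree $K$ has an eigenvalue at which $\mathbf 1_\Lambda-\mathbf 1_\Lambda(0)$ is nonzero. This function has constant sign, so $\Tr\mathbf 1_\Lambda(A_K)\ne|K|\mathbf 1_\Lambda(0)$, and Theorem \ref{t:main} applies.

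(ii) Let $\Var_v$ and $\Var_e$ denote the variances with respect to the $v$-th row and with respect to a single entry $a_e$. Put
\[
B_n[\varphi]=\frac1n\sum_v\E\{\Var_v\{\Nn[\varphi]\}\},\qquad C_n[\varphi]=\frac1n\sum_e\E\{\Var_e\{\Nn[\varphi]\}\}.
\]
We claim that, if $\|\varphi\|_c<\infty$,
\begin{equation}\label{euler}
\sigma_n^2(\varphi)-B_n[\varphi]+C_n[\varphi]\to0.
\end{equation}
We have $B_n[\varphi]\le\E\{\Delta_v[\varphi]^2\}$, and $\E\{\Var_e\{\Nn[\varphi]\}\}\le2\E\{(a_e+p/n)\Delta_v[\varphi]^2\}$ for $v\in e$. By Lemma \ref{l:sob}, all three quadratic forms are bounded by $C\|\varphi\|_c^2$. So it suffices to prove (\ref{euler}) for polynomials.

Expand $\Nn[\varphi]$ in the orthonormal basis of the normalized products $\prod_{e\in H}(a_e-p/n)$, indexed by sets of edges $H$, and denote the coefficients by $c_H$. Let $\gamma(H)$ be the number of vertices of $H$ minus the number of its edges. The left-hand side of (\ref{euler}) equals
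\[
n^{-1}\sum_{H\ne\emptyset}(1-\gamma(H))\,c_H^2,
\]
and trees do not contribute. For a polynomial, $\Nn[\varphi]$ is a linear combination of the numbers of copies of finitely many connected graphs $K$. For one such number, only subgraphs of copies of $K$ occur, and the sum of $c_H^2$ over all $H$ of a given shape is $O(n^{2\gamma(K)-\gamma(H)})$. If $H$ is not a tree, the exponent is nonpositive. Indeed, either $K$ is a tree and $\gamma(H)\ge2$, or $\gamma(K)\le\min(0,\gamma(H))$. This proves (\ref{euler}).

Now take $\varphi=\varphi_z$. By (\ref{cost}), $\Nn[\varphi_z]$ equals $\pi^{-1}\arg(A-z)^{-1}_{11}$ plus a function of $\Gamma-1$. Two independent samples of the first row give rooted graphs which converge to independent trees. Hence $B_n[\varphi_z]\to\pi^{-2}\Var\{\arg m_T(z)\}$. In the local limit, adding the edge $\{1,2\}$ changes $m_T$ into $m_T/(1-m_Tm_{T'})$. Hence
\[
C_n[\varphi_z]\to\frac p{2\pi^2}\,\E\{\arg^2(1-m_T(z)m_{T'}(z))\}.
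\]
Finally, $V[\varphi_{E+\eta e^{i\theta}}]\to V[h_{E,\theta}]$ by Lemma \ref{l:step}, and (\ref{MS}) follows. $\square$

\begin{thebibliography}{99}

\bibitem{BGM} F. Benaych-Georges, A. Guionnet, C. Male, Central limit theorems for linear statistics of heavy tailed random matrices, Comm. Math. Phys. 329 (2014); arXiv:1301.0448.

\bibitem{BL} C. Bordenave, M. Lelarge, Resolvent of large random graphs, Random Structures Algorithms 37 (2010).

\bibitem{BLS} C. Bordenave, M. Lelarge, J. Salez, The rank of diluted random graphs, Ann. Probab. 39 (2011); arXiv:0907.4244.

\bibitem{CEGHR} A. Coja-Oghlan, A. Erg\"ur, P. Gao, S. Hetterich, M. Rolvien, The rank of sparse random matrices, Proc. ACM--SIAM Symposium on Discrete Algorithms (2020).

\bibitem{FHS} R. Froese, D. Hasler, W. Spitzer, Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem, Comm. Math. Phys. 269 (2007).

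\bibitem{Fu} H. Furstenberg, Noncommuting random products, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{GKSS1} M. Glasgow, M. Kwan, A. Sah, M. Sawhney, The exact rank of sparse random graphs, arXiv:2303.05435.

\bibitem{GKSS2} M. Glasgow, M. Kwan, A. Sah, M. Sawhney, A central limit theorem for the matching number of a sparse random graph, arXiv:2402.05851.

\bibitem{KS} R. Karp, M. Sipser, Maximum matchings in sparse random graphs, Proc. 22nd IEEE Symposium on Foundations of Computer Science (1981).

\bibitem{KSV} O. Khorunzhy, M. Shcherbina, V. Vengerovsky, Eigenvalue distribution of large weighted random graphs, J. Math. Phys. 45 (2004).

\bibitem{MS} F. L. Metz, D. A. Stariolo, Index statistical properties of sparse random graphs, Phys. Rev. E 92 (2015); arXiv:1509.01614.

\bibitem{Sa1} J. Salez, Every totally real algebraic integer is a tree eigenvalue, J. Combin. Theory Ser. B 111 (2015).

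\bibitem{Sa2} J. Salez, Spectral atoms of unimodular random trees, J. Eur. Math. Soc. 22 (2020); arXiv:1609.09374.

\bibitem{ST} M. Shcherbina, B. Tirozzi, Central limit theorem for fluctuations of linear eigenvalue statistics of large random graphs, J. Math. Phys. 51 (2010); arXiv:0911.5684.

\bibitem{ZZ} X. Zhu, Y. Zhu, Central limit theorems for linear spectral statistics of inhomogeneous random graphs with graphon limits, arXiv:2412.19352.

\end{thebibliography}

\end{document}
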